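\documentclass[11pt]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{eg}[thm]{Example}
\numberwithin{equation}{section}

\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\C{{\mathbb C}}
\def\A{{\mathbb A}}
\def\P{{\mathbb P}}
\def\O{\mathcal{O}}
\def\fa{\mathfrak{a}}
\def\fm{\mathfrak{m}}
\def\fz{\mathfrak{z}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Nash}{Nash}
\DeclareMathOperator{\fNash}{fNash}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title{Higher Nash blowups and essential divisors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In every dimension $d\ge2$ we exhibit isolated hypersurface singularities whose
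only essential divisor is contracted to a point on the higher Nash blowups of all
orders. The examples include a simple elliptic surface singularity, a canonical
threefold singularity, and terminal singularities in all dimensions $d\ge4$. In
particular, a normal surface need not have any normalized higher Nash blowup that
dominates its minimal resolution, or that has rational singularities. In the
other direction, we show that the normalized higher Nash blowups of a toric
surface do dominate the minimal resolution from an explicit order on, and we give
a sharp numerical condition for a divisor over a surface to appear on all higher
Nash blowups of large order.
\end{abstract}

\maketitle

\section{Introduction}

The Nash blowup of a complex variety $X$ replaces each singular point by the
limits of the tangent spaces at nearby smooth points. Using $n$-th infinitesimal
neighborhoods in place of tangent spaces, Yasuda \cite{Yas07} defined a sequence
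of canonical modifications $\Nash_n(X)\to X$, the \emph{higher Nash blowups}. He
proved that they resolve the singularities of a curve for $n\gg0$, and
conjectured the same in all dimensions. He also introduced the \emph{flag higher
Nash blowup} $\fNash_n(X)$, which dominates the blowups of all orders up to $n$
\cite{Yas09}.

Toh-Yama \cite{TY19} disproved the conjecture by showing that all higher Nash
blowups of the $A_3$ singularity are singular. That example leaves open the
possibility that higher Nash blowups go too far, extracting the divisors needed
in a resolution together with superfluous ones. Indeed, Ch\'avez-Mart\'inez
\cite{CM21} proved that the normalization of $\Nash_n(A_n)$ dominates the minimal
resolution of $A_n$. The resulting weaker form of the problem is the following.

\medskip
\noindent\emph{Does every essential divisor over $X$ appear on the normalization
of $\Nash_n(X)$ for all large $n$, or at least for some $n$?}
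\medskip

The corresponding question for F-blowups, which are the analogue of higher Nash
blowups in positive characteristic, is studied for toric varieties in
\cite{CMDY23,CMKY26}.

Our main result answers the question negatively in all dimensions $d\ge2$. Fix
coprime integers $a,b\ge2$, and give the variables $x,y,z_1,\dots,z_{d-1}$ the
degrees $b,a,1,\dots,1$.

\begin{thm}\label{t:main}
Let $f\in(z_1,\dots,z_{d-1})\subset\C[x,y,z_1,\dots,z_{d-1}]$ be homogeneous of
degree $ab$, and assume that
\[
X=\{x^a+y^b+f=0\}\subset\A^{d+1}
\]
has an isolated singularity at the origin. Then there is exactly one essential
divisor $E$ over $X$, and for every $n$ the centers of $E$ on $\Nash_n(X)$ and on
$\fNash_n(X)$ are closed points.
\end{thm}

For instance, the theorem applies to
\[
x^2+y^3+z_1^6+\dots+z_{d-1}^6=0.
\]
Here $E$ has discrepancy $d-3$. The singularity is simple elliptic if $d=2$, is
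canonical with a crepant resolution if $d=3$, and is terminal if $d\ge4$.

Hironaka \cite{Hir83} showed that iterating the normalized Nash blowup reduces
any surface to one with sandwiched, hence rational, singularities. This is the
starting point of Spivakovsky's resolution theorem \cite{Spi90}. Raising the
order of the blowup does not have this effect.

\begin{cor}\label{c:main}
Let $X$ be as in Theorem~\ref{t:main}, and let $W$ be the normalization of
$\Nash_n(X)$ or of $\fNash_n(X)$, for any $n$. Then $W$ is singular at the center
of $E$. If $ab\ge a+b+d-1$, then this singularity is not rational.
\end{cor}

For surfaces we also obtain two positive results. The first extends the theorem
of \cite{CM21} to all normal toric surfaces and to all large orders. Its bound is
optimal for $A_{r-1}$.

\begin{thm}\label{t:toric}
Let $X$ be the affine toric surface of a two-dimensional cone of index $r$, that
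is, a cyclic quotient singularity of order $r$. Then the normalization of
$\Nash_n(X)$ dominates the minimal resolution of $X$ for every $n\ge r-1$.
\end{thm}

The second applies to arbitrary normal surfaces. For a prime divisor $E$ centered
at a point of $X$, let $-e(E)$ be the self-intersection of $E$, in the sense of
Mumford, on the analytic modification of $X$ that extracts only $E$.

\begin{thm}\label{t:volume}
Let $E$ be a prime divisor centered at a point of a normal surface $X$. If
$e(E)>1$, then $E$ appears on the normalization of $\Nash_n(X)$ for all $n\gg0$.
\end{thm}

The surfaces in Theorem~\ref{t:main} have $e(E)=1$, so the inequality cannot be
relaxed. It cannot be relaxed for rational singularities either: in
Example~\ref{e:rational}, an essential divisor with $e(E)=1$ over a rational
surface singularity is missed by all the blowups of even order. We do not know
whether an essential divisor over a rational surface singularity can be missed by
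the blowups of all orders.

\subsection{Outline of the proof}

The mechanism behind Theorem~\ref{t:main} is visible on the surface
$x^2+y^3+z^6=0$. Let $R$ be its coordinate ring and $p$ a general point. As $p$
moves to the origin along its $\C^*$-orbit, the ideal $\fm_p^n$ tends to the
ideal spanned by the terms of highest degree of its elements. We have to show
that this limit does not depend on $p$.

The ring $R$ is a free $\C[z]$-module with basis
\[
u_0,u_1,u_2,u_3,u_4,\ldots=1,\ y,\ x,\ y^2,\ xy,\ \dots,
\]
and the degrees $0,2,3,4,5,\dots$ of these elements are \emph{pairwise distinct}.
A Wronskian argument on the curve $z=z(p)$ then shows that $u_j$ can be corrected
by terms of strictly lower degree so as to vanish to order $j$ at $p$.
Multiplying by powers of $z-z(p)$, we find that the limit of $\fm_p^n$ contains
all $z^iu_j$ with $i+j\ge n$. These monomials already span a subspace of the
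right codimension, so they span the limit.

When two of the degrees coincide, the limit starts to move with $p$ from some
order on. Such a coincidence always occurs on a toric surface, and this gives
Theorem~\ref{t:toric}. For Theorem~\ref{t:volume} there is no grading to use.
Instead we show that a limit that does not move contains too many functions to
have the required colength.

\section{Notation and conventions}

Varieties are irreducible and defined over $\C$, and points are closed. The ideal
of a point $p$ is $\fm_p$. A statement holds at a \emph{very general} point if it
holds outside a countable union of proper closed subsets. We identify an
$\fm_p$-primary ideal with its extension to the analytic local ring at $p$.

A \emph{divisor over $X$} is a prime divisor on a normal variety with a proper
birational morphism to $X$, two such being identified if they define the same
valuation. It \emph{appears} on a normal modification of $X$ if its center there
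has codimension one. Resolutions are assumed to be isomorphisms over the smooth
locus unless otherwise stated.

A divisor over $X$ is \emph{essential} if, on each resolution, its center is an
irreducible component of the preimage of the singular locus. Every singular
variety has an essential divisor \cite{Nas95,IK03}. The essential divisors over a
normal surface are the exceptional curves of the minimal resolution. By Zariski's
main theorem, a normal modification of the surface dominates the minimal
resolution if and only if all of them appear on it.

\section{Higher Nash blowups}

\subsection{Definition}

Let $X$ be a variety of dimension $d$. For a smooth point $p$, the ideal
$\fm_p^n$ has colength
\[
N_n=\binom{n+d-1}{d}.
\]
The variety $\Nash_n(X)$ is the closure in $X\times\Hilb^{N_{n+1}}(X)$ of the set
of pairs $(p,\fm_p^{n+1})$ with $p$ smooth. The projection to $X$ is projective,
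and is an isomorphism over the smooth locus \cite{Yas07}. The variety
$\fNash_n(X)$ is the component dominating $X$ of the fiber product of
$\Nash_0(X),\dots,\Nash_n(X)$ over $X$ \cite{Yas09}.

\subsection{Limit ideals}

Let $\pi\colon Y\to X$ be a proper birational morphism with $Y$ normal, and let
$E\subset Y$ be a prime divisor mapping to a point $o$. All the rational maps
$Y\dashrightarrow\Nash_{n-1}(X)$, $n\ge1$, are defined at a very general point
$q\in E$. Their values at $q$ are $\fm_o$-primary ideals
\[
I_n(q)\subset\O_X
\]
of colength $N_n$. The center of $E$ on $\Nash_n(X)$ is a point if and only if
$I_{n+1}(q)$ is independent of the very general point $q$. If $d=2$, this is the
same as saying that $E$ does not appear on the normalization of $\Nash_n(X)$.

\begin{lem}\label{l:limit}
Let $\gamma\colon\Delta\to Y$ be a holomorphic disc with $\gamma(0)=q$, such that
$p_t=\pi(\gamma(t))$ is a smooth point of $X$ for $t\ne0$. Let $h$ be holomorphic
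near $(o,0)\in X\times\Delta$. If $h(\cdot,t)\in\fm_{p_t}^n$ for all small
$t\ne0$, then $h(\cdot,0)\in I_n(q)$. In particular, $\fm_o^n\subset I_n(q)$.
\end{lem}

\begin{proof}
After shrinking $\Delta$, the universal subscheme pulls back to a subspace
$\mathcal Z\subset X\times\Delta$, finite and flat over $\Delta$. Its fibers are
defined by $\fm_{p_t}^n$ for $t\ne0$ and by $I_n(q)$ for $t=0$. The direct image
of $\O_{\mathcal Z}$ is a vector bundle on $\Delta$, and $h$ defines a section of
it that vanishes for $t\neq0$. This section also vanishes at $0$. For the last
assertion, take $h=\prod_{i=1}^n(h_i-h_i(p_t))$ with $h_i\in\fm_o$.
\end{proof}

\subsection{Graded rings}\label{s:graded}

Suppose that $X=\Spec R$, where $R=\bigoplus_{k\ge0}R_k$ is a normal graded
domain of dimension at least two with $R_0=\C$, whose degrees have greatest
common divisor one. The weighted blowup $Y\to X$ of the vertex has exceptional
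divisor $E=\Proj R$. For general $p\in X$, the point $t\cdot p$ tends in $Y$ to
the image $[p]\in E$ of $p$ as $t\to0$.

The \emph{top form} of a nonzero element of $R$ is its nonzero homogeneous
component of highest degree. The following link between limit ideals and initial
ideals is standard. It underlies Duarte's description of the higher Nash blowups
of toric varieties by Gr\"obner fans \cite{Dua14}.

\begin{lem}\label{l:top}
For very general $p\in X$, the top form of every nonzero element of $\fm_p^n$
belongs to $I_n([p])$. Hence, if some of these top forms span a subspace of
codimension $N_n$ in $R$, then this subspace is $I_n([p])$.
\end{lem}

\begin{proof}
Let $h=h_0+\dots+h_k\in\fm_p^n$ with $h_i\in R_i$, and put
$h^t=\sum_it^{k-i}h_i$. Then $h^t(t\cdot\xi)=t^kh(\xi)$ for all $\xi\in X$, so
$h^t\in\fm_{t\cdot p}^n$ for $t\ne0$. By Lemma~\ref{l:limit}, $h^0=h_k$ lies in
$I_n([p])$.
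\end{proof}

\subsection{Wronskians}

We will use repeatedly the following classical fact, which requires
characteristic zero.

\begin{lem}\label{l:wronskian}
Let $V$ be a finite-dimensional space of sections of a line bundle on an integral
curve. At all but finitely many points, the orders of vanishing of the nonzero
elements of $V$ are exactly $0,1,\dots,\dim V-1$.
\end{lem}

\begin{proof}
At a smooth point, the conclusion holds if and only if the Wronskian of a basis
of $V$ does not vanish. The Wronskian of linearly independent analytic functions
is not identically zero.
\end{proof}

\section{Proof of Theorem~\ref{t:main}}

Let $X=\Spec R$ be as in the theorem. It is a hypersurface of dimension at least
two with an isolated singularity, so it is normal.

At a point of $X\smallsetminus\{0\}$, either some $z_i$ is nonzero, or both $x$
and $y$ are nonzero. Since $a$ and $b$ are coprime, $\C^*$ acts freely on
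$X\smallsetminus\{0\}$. Therefore $E=\Proj R$ is smooth, and the weighted blowup
$Y$ is the total space of the line bundle $\O_E(-1)$. Thus $Y\to X$ is a
resolution with exceptional locus $E$, and $E$ is the only essential divisor over
$X$. By adjunction, $E$ has discrepancy $a+b+d-2-ab$, and
\begin{equation}\label{eq:KE}
\omega_E\cong\O_E(ab-a-b-d+1).
\end{equation}

The equation of $X$ is monic of degree $a$ in $x$. Hence $R$ is a free module
over $\C[z]=\C[z_1,\dots,z_{d-1}]$, with basis the monomials $x^iy^l$, where
$0\le i<a$ and $l\ge0$. Their degrees $ib+la$ are pairwise distinct, because $a$
and $b$ are coprime. We list these monomials as $u_0=1,u_1,u_2,\dots$ so that
their degrees satisfy
\begin{equation}\label{eq:strict}
0=w_0<w_1<w_2<\cdots.
\end{equation}
The products $z^\alpha u_j$, with $\alpha\in\Z_{\ge0}^{d-1}$ and $j\ge0$, form a
basis of $R$ over $\C$.

\begin{lem}\label{l:span}
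For every $m\ge1$ and general $p\in X$, the monomials $z^\alpha u_i$ with
$|\alpha|+i<m$ span $R/\fm_p^m$.
\end{lem}

\begin{proof}
The condition is open on the smooth locus of $X$, so it suffices to find one
point $p\ne0$ satisfying it. Fix $c\in\C^{d-1}\smallsetminus\{0\}$, and let
$C\subset X$ be the subscheme defined by $z=c$. This is the plane curve
$x^a+y^b+f(x,y,c)=0$. The top form of its equation is the irreducible polynomial
$x^a+y^b$, so $C$ is integral. The $u_i$ restrict to a basis of $\O(C)$. By
Lemma~\ref{l:wronskian}, there is a point $p\in C$ such that
$u_0,\dots,u_{k-1}$ span $\O_{C,p}/\fm_{C,p}^k$ for every $k\le m$.

Let $\fz\subset R$ be the ideal generated by the $z_i-c_i$. For $0\le s<m$, the
quotient
\[
\fz^s/(\fz^{s+1}+\fz^s\fm_p^{m-s})
\]
is a module over $\O_{C,p}/\fm_{C,p}^{m-s}$, generated by the $(z-c)^\alpha$ with
$|\alpha|=s$. It is therefore spanned over $\C$ by the $(z-c)^\alpha u_i$ with
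$|\alpha|=s$ and $i<m-s$. Since $\fz^s\fm_p^{m-s}$ and $\fz^m$ are contained in
$\fm_p^m$, the elements $(z-c)^\alpha u_i$ with $|\alpha|+i<m$ span $R/\fm_p^m$.
They are linear combinations of the monomials in the statement.
\end{proof}

Now let $p\in X$ be very general.

\begin{lem}\label{l:correct}
For every $j\ge0$ there is an element $F_j\in\fm_p^j$ with top form $u_j$.
\end{lem}

\begin{proof}
Take $F_0=1$. For $j\ge1$, Lemma~\ref{l:span} gives constants $c_{\alpha,i}$ such
that
\[
F_j=u_j-\sum_{|\alpha|+i<j}c_{\alpha,i}\,z^\alpha u_i\in\fm_p^j.
\]
By \eqref{eq:strict}, each monomial in the sum has degree
\[
|\alpha|+w_i\le(j-1-i)+w_i\le w_{j-1}<w_j.\qedhere
\]
\end{proof}

Fix $n\ge1$. If $|\alpha|+j\ge n$, then $(z-z(p))^\alpha F_j$ belongs to
$\fm_p^n$, and its top form is $z^\alpha u_j$. The span of these top forms has
codimension
\[
\#\{(\alpha,j)\in\Z_{\ge0}^d : |\alpha|+j<n\}=N_n
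\]
in $R$. Lemma~\ref{l:top} gives
\[
I_n([p])=\bigoplus_{|\alpha|+j\ge n}\C\,z^\alpha u_j .
\]
The right hand side does not depend on $p$. Thus the center of $E$ is a point on
every higher Nash blowup, and hence on every flag higher Nash blowup. This proves
Theorem~\ref{t:main}.

\begin{proof}[Proof of Corollary~\ref{c:main}]
Normalization is finite, so the center of $E$ on $W$ is a point $w$. Suppose that
$W$ is smooth at $w$, and let $W'\to W$ be a resolution. Then $W'\to X$ is a
resolution on which the center of $E$ is a point. As $E$ is essential, this point
is an irreducible component of the fiber over the origin. By Zariski's main
theorem, $W'\to X$ is a local isomorphism there. This is impossible, since $X$ is
singular at the origin.

Assume now that $ab\ge a+b+d-1$. Then $H^0(E,\omega_E)\ne0$ by \eqref{eq:KE}.
Choose a proper birational morphism $\rho\colon Y'\to W$ with $Y'$ smooth, such
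that $E$ appears on $Y'$ as a smooth divisor $E'$. By birational invariance of
the geometric genus and Serre duality, $H^{d-1}(E',\O_{E'})\ne0$. The fibers of
$\rho$ have dimension at most $d-1$, so $R^d\rho_*\O_{Y'}(-E')=0$. Since
$\rho(E')=\{w\}$, we obtain a surjection
\[
(R^{d-1}\rho_*\O_{Y'})_w\longrightarrow H^{d-1}(E',\O_{E'}).
\]
Hence $w$ is not a rational singularity.
\end{proof}

\section{Essential divisors over surfaces}

\subsection{Graded surfaces}

Let $X=\Spec R$ and $E$ be as in \S\ref{s:graded}, with $d=2$, and assume that
there is a nonzero element $z\in R_1$. Then $R$ is a free graded $\C[z]$-module.
Let $w_0\le w_1\le\cdots$ be the degrees of a homogeneous basis.

\begin{prop}\label{p:graded}
The divisor $E$ appears on the normalization of $\Nash_n(X)$ if and only if
$w_j=w_{j+1}$ for some $j\le n$.
\end{prop}

\begin{proof}
Let $C\subset E$ be the affine curve where $z\ne0$. Then
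$R_z=\O(C)[z,z^{-1}]$ and $R_k=V_kz^k$, where
$V_0\subset V_1\subset\cdots$ are subspaces of $\O(C)$ with
\[
\dim V_k=\#\{j: w_j\le k\}.
\]
Let $q\in C$ be very general, and let $p=(q,1)\in C\times\C^*\subset X$. By
Lemma~\ref{l:wronskian}, we can choose $\varphi_j\in V_{w_j}$ vanishing to order
exactly $j$ at $q$. The $\varphi_j$ with $w_j\le k$ form a basis of $V_k$.

Put $m=n+1$ and $\tau_j=w_j+\max\{m-j,0\}$. For $k\ge\tau_j$, the element
\[
\varphi_j\,z^{\,w_j+k-\tau_j}(z-1)^{\max\{m-j,0\}}
\]
of $R$ lies in $\fm_p^m$ and has top form $\varphi_jz^k$. These top forms span a
subspace of codimension $\sum_j(\tau_j-w_j)=N_m$. By Lemma~\ref{l:top}, the ideal
$I_m(q)$ is graded, and its part of degree $k$ is $U_k(q)z^k$, where
\[
U_k(q)=\bigoplus_{\tau_j\le k}\C\,\varphi_j.
\]

Suppose that $w_0<\dots<w_m$. Then the sequence $\tau_j$ is nondecreasing, so the
set $\{j:\tau_j\le k\}$ is empty or of the form $\{0,\dots,J\}$. In the second
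case $w_J<w_{J+1}$: this holds by assumption if $J<m$, and because
$w_J=\tau_J\le k<\tau_{J+1}=w_{J+1}$ if $J\ge m$. Thus $U_k(q)$ is either $0$ or
$V_{w_J}$, and $I_m(q)$ is independent of $q$.

Suppose instead that $w_j=w_{j+1}$ for some $j<m$, and take
$k=\tau_{j+1}=\tau_j-1$. Then $U_k(q)$ contains a function of order $j+1$ at $q$
and no function of order $j$. By Lemma~\ref{l:wronskian}, a subspace independent
of $q$ cannot have this property at a very general point. So $I_m(q)$ varies with
$q$.
\end{proof}

\begin{eg}
Let $E$ be a smooth projective curve of genus $g\ge1$, let $P\in E$, and let
$R=\bigoplus_kH^0(E,\O_E(kP))$. Take for $z$ the section of $\O_E(P)$ vanishing
at $P$. The graded pieces of $R/(z)$ have dimension at most one, so the $w_j$ are
distinct. Hence $E$ appears on no normalized higher Nash blowup of $\Spec R$.

Together with Theorem~\ref{t:volume}, this settles the case of simple elliptic
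singularities: the exceptional curve $E$ appears on some normalized higher Nash
blowup if and only if $E^2\le-2$.
\end{eg}

\subsection{Toric surfaces}

\begin{proof}[Proof of Theorem~\ref{t:toric}]
Let $N$ and $M$ be dual lattices of rank two, let $\sigma\subset N_{\mathbb R}$
be the cone of $X$, and let $R=\C[\sigma^\vee\cap M]$. The rays of the minimal
resolution are spanned by the lattice points on the compact edges of the convex
hull of $\sigma\cap N\smallsetminus\{0\}$, and two consecutive such points form a
basis of $N$ \cite[\S2.6]{Ful93}.

Let $v$ be one of these points in the interior of $\sigma$, and let $v'$ be an
adjacent one. The linear form $\mu$ with $\mu(v)=\mu(v')=1$ belongs to $M$. It is
at least $1$ on the convex hull, so it lies in the interior of $\sigma^\vee$.
Grade $R$ by $v$. The divisor $E$ of \S\ref{s:graded} is then the toric divisor
of $v$, and $z=\chi^\mu$ has degree one.

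Complete $\mu$ to a basis $\mu',\mu$ of $M$ with $\mu'(v)=0$. Since $\mu$ and $v$
are interior to $\sigma^\vee$ and $\sigma$, the primitive generators of
$\sigma^\vee$ have the form
\[
l_1\mu'+k_1\mu\quad\text{and}\quad-l_2\mu'+k_2\mu,\qquad k_i,l_i>0.
\]
In dimension two, $\sigma$ and $\sigma^\vee$ have the same index, so
$r=l_1k_2+l_2k_1$. A point $l\mu'+k\mu$ lies in $\sigma^\vee$ if and only if
\[
k\ge\max\{lk_1/l_1,\,-lk_2/l_2\}.
\]
Taking the smallest such integer $k$ for each $l\in\Z$, we get a monomial basis
of $R$ over $\C[z]$. Its elements of degree at most $k_1k_2$ are those with
$-l_2k_1\le l\le l_1k_2$. There are $r+1$ of them, and the two extreme ones have
degree exactly $k_1k_2$. Hence $w_{r-1}=w_r$. By Proposition~\ref{p:graded}, $E$
appears on the normalization of $\Nash_n(X)$ for all $n\ge r-1$. As $v$ was
arbitrary, the theorem follows.
\end{proof}

\begin{eg}
On the $A_{r-1}$ singularity $xy=z^r$, give $x,y,z$ the degrees $1,r-1,1$. This
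grading defines an essential divisor. Since $R/(z)=\C[x,y]/(xy)$, the sequence
$w_j$ begins with $0,1,\dots,r-1,r-1$. So this divisor appears on the
normalization of $\Nash_n(X)$ exactly when $n\ge r-1$.
\end{eg}

\subsection{Divisors of self-intersection less than $-1$}

The proof of Theorem~\ref{t:volume} uses the following three known facts. Here
$\pi\colon Y\to X$ is a proper birational morphism from a smooth surface, taken
over a small Stein neighborhood of a normal point $o$. The exceptional curves are
the components of $\pi^{-1}(o)$.
\begin{enumerate}
\item[(A)] The intersection form on the exceptional curves is negative definite.
Consequently, if a $\Q$-divisor $G$ is supported on some set of exceptional
curves and $G\cdot E'\le0$ for all curves $E'$ in that set, then $G\ge0$
\cite[Lemmas~3.40 and~3.41]{KM98}.
\item[(B)] If $L$ is a line bundle on $Y$ with $L\cdot E'\ge K_Y\cdot E'$ for
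every exceptional curve $E'$, then $(R^1\pi_*L)_o=0$ \cite{Lau72}.
\item[(C)] For every exceptional curve $E$ there is a constant $c_0$ such that,
for all $n$ and all $h\in\O_{X,o}$, the inequality $\ord_E(h)\ge c_0n$ implies
$h\in\fm_o^n$. This is Izumi's theorem \cite{Izu85,Ree89}.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{t:volume}]
Choose $Y$ as above so that $\pi^{-1}(o)$ is a simple normal crossing divisor
containing $E$. Let $g$ be the genus of $E$, and let $\O$ be the analytic local
ring of $X$ at $o$. For an effective divisor $G$ on $Y$, we write
$H^0(-G)\subset\O$ for the stalk of $\pi_*\O_Y(-G)$. We set $\fa_k=H^0(-kE)$.

Let $D$ be the exceptional $\Q$-divisor that has coefficient one along $E$ and
satisfies $D\cdot E'=0$ for all exceptional curves $E'\ne E$. By definition,
$e=e(E)=-D\cdot E$. Applying (A) to $D-E$ shows that $D\ge0$.

\smallskip
\emph{Step 1. We have $\dim\fa_k/\fa_{k+1}\le ke+1$.}
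Let $h\in\fa_k$ be nonzero, and let $G$ be the exceptional part of the divisor of
$\pi^*h$. Then $G\cdot E'\le0$ for all exceptional $E'$. By (A), applied to
$G-\ord_E(h)D$, we get $G\ge kD$. Thus $\fa_k=H^0(-\lceil kD\rceil)$, and
$\fa_k/\fa_{k+1}$ embeds in $H^0(E,\O_E(-\lceil kD\rceil))$. The divisor
$\lceil kD\rceil-kD$ is effective and does not contain $E$, so this line bundle
has degree at most $ke$. The bound follows.

\smallskip
The divisors $\lceil kD\rceil-kD$ take finitely many values. By (A), there is
therefore an effective integral divisor $Z$, supported on the exceptional curves
other than $E$, such that the divisors $D_k=\lceil kD\rceil+Z$ satisfy
\begin{equation}\label{eq:others}
-(D_k+E)\cdot E'\ge K_Y\cdot E'
\end{equation}
for all $k$ and all exceptional curves $E'\ne E$. Put $M_k=\O_E(-D_k)$. There is
a constant $c_1\ge0$ with $\deg M_k\ge ke-c_1$ for all $k$.

Suppose now that $I=I_n(q)$ is independent of the very general point $q\in E$,
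and set
\[
\delta_k=\dim\,\fa_k/(I\cap\fa_k+\fa_{k+1}).
\]

\smallskip
\emph{Step 2. If $ke\ge n+2g+c_1$, then $\delta_k\le c_1+g$.}
Let $V\subset H^0(E,M_k)$ be the image of $I\cap H^0(-D_k)$. Take a very general
point $q\in E$ and a smooth curve germ $\Gamma\subset Y$ transversal to $E$ at
$q$. After shrinking $X$, the curve $\Gamma$ is a closed divisor in $Y$ meeting
$\pi^{-1}(o)$ only at $q$. Since $\deg M_k\ge n+2g$, we have
\[
-(D_k+E+n\Gamma)\cdot E=\deg M_k-E^2-n\ge2g-2-E^2=K_Y\cdot E.
\]
By \eqref{eq:others} and (B), the restriction map
\[
H^0(-D_k-n\Gamma)\longrightarrow H^0(E,M_k(-nq))
\]
is surjective. Its source consists of functions vanishing to order at least $n$
along $\Gamma$. These belong to $I$, by Lemma~\ref{l:limit} applied to a
parametrization of $\Gamma$. Hence $V\supset H^0(E,M_k(-nq))$.

Put $s=h^0(E,M_k)=\deg M_k+1-g$, so that $s-1\ge n$. By Lemma~\ref{l:wronskian},
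some section of $M_k$ vanishes to order exactly $s-1$ at $q$, and we have just
seen that it lies in $V$. Since $V$ does not depend on $q$, the same lemma
applied to $V$ gives $\dim V\ge s$.

The kernel of the map $H^0(-D_k)\to H^0(E,M_k)$ is $H^0(-D_k)\cap\fa_{k+1}$.
Thus the image of $I\cap\fa_k$ in $\fa_k/\fa_{k+1}$ has dimension at least
$s\ge ke-c_1+1-g$. With Step~1, this gives the bound on $\delta_k$.

\smallskip
\emph{Step 3. Conclusion.}
By Lemma~\ref{l:limit} and (C), we have $\fa_k\subset\fm_o^n\subset I$ for
$k\ge c_0n$. Steps~1 and~2 then give
\[
\binom{n+1}{2}=\dim\O/I=\sum_{k<c_0n}\delta_k
\le\sum_{ke<n+2g+c_1}(ke+1)+O(n)=\frac{n^2}{2e}+O(n),
\]
with implied constants independent of $n$. As $e>1$, this fails for all large
$n$. Therefore $I_n(q)$ varies with $q$ for all $n\gg0$.
\end{proof}

\subsection{A rational singularity}

\begin{eg}\label{e:rational}
Let $B=\frac12(P_1+P_2+P_3-P_4)$, where the $P_i$ are distinct points of $\P^1$,
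and let
\[
R=\bigoplus_{k\ge0}H^0(\P^1,\O(\lfloor kB\rfloor))\,t^k,\qquad X=\Spec R.
\]
The degree of $\lfloor kB\rfloor$ is $k$ for even $k$ and $k-2$ for odd $k$. By
\cite{Pin77}, the minimal resolution of $X$ consists of the curve $E=\Proj R$,
with self-intersection $-3$, and four $(-2)$-curves meeting it. Moreover, the
geometric genus of the singularity is
$\sum_{k\ge0}h^1(\P^1,\O(\lfloor kB\rfloor))=0$. So $X$ has a rational
singularity, $E$ is essential, and $e(E)=1$. We claim that $E$ does not appear on
the normalization of $\Nash_n(X)$ when $n$ is even.

Let $m=n+1$. Since $m$ is odd, the dimensions of $R_0,\dots,R_m$ are
$1,0,3,2,\dots,m,m-1$, which is a permutation of $0,1,\dots,m$. In particular
$\dim R_{\le m}=N_m$. Let $q\in\P^1$ be very general, let $s$ be a local
coordinate at $q$, and let $p\in X$ be the point $(s,t)=(0,1)$.

Consider a nonzero element $F=\sum_{k\le m}\varphi_k(s)t^k$ of $R_{\le m}$, and
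let $j$ be the smallest of the orders of the $\varphi_k$ at $q$. By
Lemma~\ref{l:wronskian}, $\varphi_k$ can have order $j$ only if $\dim R_k>j$, and
there are $m-j$ such indices $k\le m$. The coefficient of $s^j$ in $F$ is thus a
nonzero polynomial in $t$ with at most $m-j$ terms. By the Vandermonde
determinant, it vanishes to order less than $m-j$ at $t=1$. Hence
$F\notin\fm_p^m$.

It follows that $R_{\le m}\to R/\fm_p^m$ is injective, and therefore bijective.
So every nonzero homogeneous element of degree greater than $m$ is the top form
of an element of $\fm_p^m$. By Lemma~\ref{l:top}, $I_m(q)=R_{>m}$. This ideal is
independent of $q$, which proves the claim.
\end{eg}

\end{document}
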